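# Locked histories and exact volatility in generalized Minority Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Tedeschi, De Martino and Giardina indicate that real market histories change a Minority Game radically once agents follow trends below a risk threshold $\eta$. We prove results of this kind for infinite times and solve the stationary state for dispersed initial scores. Below a critical response $c=1$, and under a condition on the memory, the history locks forever on a cycle. The volatility is then $\eta^2c/\operatorname{artanh}c$, and the predictability and the history entropy are also explicit. For $1<c<2$ and short memory, trends are created and destroyed indefinitely, with an explicit mean duration. If a fraction $1.3/\sqrt N$ of additional traders always buy, locking occurs at every ratio $\alpha$ of patterns to agents. With random information, by contrast, the volatility stays above a constant that depends only on $\alpha$.

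*Keywords:* Minority games, trend-followers, real histories, de Bruijn graph, circle rotations

## 1. Introduction

The Minority Game (MG) [1] is well understood when the public information is drawn at random [2,3]. Real histories are harder to treat, because the agents then generate the information to which they respond [4,5]. The difficulty grows when trend-following is allowed, since a trend keeps presenting the same information.

In the generalized MG of [6], agents are trend-followers when the excess demand is small and contrarians when it is large. Tedeschi, De Martino and Giardina [7] simulated this game with a sharp threshold $\eta$ and both kinds of information. With real histories they found that the volatility and the entropy of the histories drop at small $\eta$. The drop in volatility begins at $\eta^*=1/\sqrt N$, and trends appear and disappear. They asked for an analytical solution.

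Papadopoulos and Coolen [8] later developed a generating functional theory for general payoffs, in the batch game with random information. Wong and coworkers [9,10] studied the pure MG with dispersed initial scores and few patterns. They found that the excess demand responds linearly to past payoffs, an idea on which we build. We know of no analytical result for the generalized game with real histories.

Our main result, Theorem 7, describes that game when the initial scores are dispersed. Let $c$ measure the response of the agents, and let $h\sqrt N$ additional traders always buy; the game of [7] has $h=0$. For $c<1$, with probability tending to one, the history becomes periodic forever. The volatility, predictability and entropy are

$$
\sigma^2\simeq\eta^2\frac{c}{\operatorname{artanh}c},\qquad
H\simeq\eta^2\Big(\frac{c}{\operatorname{artanh}c}\Big)^2,\qquad
S\to s(h)=-\tfrac12\log_2\big[q^2+(1-q)^2\big],
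\tag{1}
$$

where $q=\Phi(h)$ and $\Phi$ is the standard normal distribution function. The number $P$ of patterns must satisfy $P^{s(h)}\le N^{1/7-\epsilon}$ for some $\epsilon>0$. For $h=0$ this allows any power of $N$ below $N^{2/7}$. For $h\ge1.3$ it allows $P=\alpha N$ with **any** $\alpha$. At fixed $\alpha$, real histories then beat random information by a factor that diverges as $\eta\to0$.

The simulations of [7] with information start from flat scores. For that case we prove a lower bound on the volatility with random information, and we show that permanent trends exist exactly when $\eta>\eta^*$. We do not prove that a flat start reaches them.

Section 2 defines the game and analyzes a single pattern. Section 3 treats random information and Section 4 real histories. Section 5 discusses what remains open.

## 2. The simplest problem (one pattern at a time)

There are $N$ adaptive agents, with $N$ odd, and $P=2^m$ patterns $\mu\in\{0,\dots,P-1\}$. Agent $i$ has two strategies, whose entries $a_{ig}^\mu$ ($g=1,2$) are independent fair signs. At time $t$ the agent uses the strategy $g_i(t)$ with the higher score $U_{ig}(t)$, breaking ties at random. An even number $n_0$ of other traders always buy, with $n_0/\sqrt N\to h\ge0$. The dynamics is

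$$
A(t)=\frac{1}{\sqrt N}\Big(n_0+\sum_i a^{\mu(t)}_{ig_i(t)}\Big),\qquad
U_{ig}(t+1)=U_{ig}(t)+a_{ig}^{\mu(t)}\,G(A(t)),
$$

where $G(A)=A$ if $|A|<\eta$ and $G(A)=-A$ otherwise. A constant external bid such as $n_0$ is a standard ingredient [8,11], and $h=0$ always means $n_0=0$. Since $\sqrt N A$ is odd, the game is a pure MG for $\eta\le\eta^*$.

With *random information* the $\mu(t)$ are independent and uniform. With *real histories*,

$$
\mu(t+1)=2\mu(t)+\mathbf 1\{A(t)>0\}\pmod P .
$$

Write $\langle\cdot\rangle$ for long-time averages and $\rho(\mu)$ for the frequency of $\mu$. The observables are

$$
\sigma^2=\langle A^2\rangle,\qquad H=\sum_\mu\rho(\mu)\langle A|\mu\rangle^2,\qquad S=-\sum_\mu\rho(\mu)\log_P\rho(\mu).
$$

Time goes to infinity first. Limits in $N$ are in probability, and "w.h.p." means with probability tending to one. Throughout, $\eta$ is bounded above and $P$ is bounded by a power of $N$. The letter $C$ denotes constants independent of $N$.

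Put $\omega_i=(a_{i1}+a_{i2})/2$, $\xi_i=(a_{i1}-a_{i2})/2$ and $y_i=(U_{i1}-U_{i2})/2$. Let $x_\mu(t)$ be the sum of $G(A(t'))$ over the times $t'<t$ with $\mu(t')=\mu$. Then $x(t)$ lies in the lattice $\mathbb Z^P/\sqrt N$, and $y_i(t)=y_i(0)+\xi_i\cdot x(t)$. Hence $A(t)=A_{\mu(t)}(x(t))$, where

$$
A_\mu(x)=\frac1{\sqrt N}\Big(n_0+\sum_i\big[\omega_i^\mu+\xi_i^\mu\operatorname{sign}(y_i(0)+\xi_i\cdot x)\big]\Big).
\tag{2}
$$

Scores are *flat* if $y_i(0)=0$ for all $i$.

A single pattern already explains the role of $\eta^*$. Denote by $+$ the history $P-1$. A *rising trend* is a run of steps with $\mu(t)=+$ and $A(t)>0$; falling trends are analogous. During a rising trend only $x_+$ changes. Each agent with $\xi_i^+\ne0$ switches strategy at one value of $\sqrt N x_+$, which we call its switching point.

**Proposition 1.** *With real histories, the following hold w.h.p.*

*(a) If $\eta\le\eta^*$, every rising trend ends, whatever the scores.*

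*(b) Let $\eta>\eta^*$, and let $\ell$ be the largest odd integer below $\eta\sqrt N$. A rising trend whose switching points are more than $2N$ apart never ends, and it has*
$$\sigma^2=\ell(\ell+2)/N .$$
*If $P\ge3\ln N$, such states exist on the lattice $\mathbb Z^P/\sqrt N$ for flat initial scores.*

*Proof.* The integer $B=\sqrt N A_+$ is nondecreasing in $x_+$ and jumps by 2 at each switching point. Its limits are $n_0+\sum_i\omega_i^+\pm\sum_i|\xi_i^+|$, and w.h.p. they lie beyond $\pm N/4$.

In case (a), $\sqrt N x_+$ decreases by at least 1 at each step of the trend, so $B$ eventually becomes negative.

In case (b), $\sqrt N x_+$ moves by at most $2N$ per step, so $B$ changes by at most 2. It cannot decrease while $0<B\le\ell$, and it cannot increase while $B\ge\ell+2$. Therefore $B$ stays positive, reaches $\{\ell,\ell+2\}$ and remains there. Then $x_+$ is bounded, so $\langle G(A)\rangle=0$. The frequencies of $\ell$ and $\ell+2$ are thus in the ratio $(\ell+2):\ell$, which gives $\langle B^2\rangle=\ell(\ell+2)$.

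For existence, take $\sqrt N x_\nu=3N\cdot3^\nu$ for $\nu\ne+$, and take $x_+$ large. The switching points are $-3N\sum_{\nu\ne+}\xi_i^+\xi_i^\nu3^\nu$. By uniqueness of balanced ternary expansions, two of them are at least $3N$ apart unless all their digits agree. That happens for some pair with probability at most $N^2(3/8)^{P-1}\to0$. ∎

The volatility of these states is constant between consecutive odd multiples of $\eta^*$. The same plateau structure was observed in [7].

To follow the dynamics from time zero we use *dispersed* scores, $y_i(0)=\sqrt N u_i$. The $u_i$ are i.i.d. and independent of the strategies. They have a Lipschitz, hence bounded, density $p$, and we set

$$c=p(0)>0 .$$

After rescaling, this is the initialization of the information-free model in [7], with $c$ proportional to the learning rate. Ties now have probability zero. The initial excess demands $A_\mu^0=A_\mu(0)$ are i.i.d., each distributed as $n_0/\sqrt N$ plus a normalized sum of $N$ fair signs.

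Fix $\delta\in(0,1/7)$ and put $K=\lfloor N^{1/7-\delta}\rfloor$. Let $\mathcal B$ be the set of lattice points with at most $K$ nonzero coordinates, each at most $\ln N$ in modulus. The next lemma is a uniform version of the linear response of [10]. Its uniformity is what allows us to reach infinite times.

**Lemma 2.** *With dispersed scores, w.h.p. $\max_\mu|A^0_\mu|\le C\sqrt{\ln N}$ and*

$$
|A_\mu(x)-A^0_\mu-cx_\mu|\le\varepsilon:=CK^{3/4}N^{-1/4}\ln N\qquad\text{for all }\mu\text{ and all }x\in\mathcal B .
\tag{3}
$$

*Proof.* The first bound follows from Hoeffding's inequality and a union bound. For the second, fix $\mu$ and $x$. By (2), $A_\mu(x)-A^0_\mu=N^{-1/2}\sum_iX_i$, with i.i.d. terms

$$
X_i=\xi_i^\mu\big[\operatorname{sign}(\sqrt Nu_i+w_i)-\operatorname{sign}u_i\big],\qquad w_i=\xi_i\cdot x .
$$

Given $\xi_i$, the bracket has mean

$$
2\int_{-w_i/\sqrt N}^0p(u)\,du=\frac{2cw_i}{\sqrt N}+O\Big(\frac{w_i^2}{N}\Big),
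$$

and it is nonzero with probability at most $C|w_i|/\sqrt N$. We have $\mathbb E\,\xi_i^\mu w_i=x_\mu/2$ and $\mathbb Ew_i^2=\|x\|^2/2\le K\ln^2N$. It follows that

$$
\sqrt N\,\mathbb EX_i=cx_\mu+O\Big(\frac{K\ln^2N}{\sqrt N}\Big),\qquad
\mathbb EX_i^2\le V:=C\sqrt{K/N}\,\ln N .
$$

By Bernstein's inequality, $N^{-1/2}\sum_iX_i$ is within $C(\sqrt{Vz}+z/\sqrt N)$ of its mean, except with probability $2e^{-z}$. There are at most $e^{CK\ln N}$ pairs $(\mu,x)$. Take $z$ to be a large multiple of $K\ln N$ and apply a union bound. The largest error term is $\sqrt{Vz}$, which gives (3). ∎

Notice that $\varepsilon=o(N^{-1/7})$. Call a pattern *regular* if $|A^0_\mu|\ge N^{-1/7}$. By the Berry–Esseen theorem, a given pattern is irregular with probability at most $CN^{-1/7}$.

From now on, statements about dispersed scores assume

$$
0<c<2,\qquad c\ne1,\qquad \eta\ge N^{-1/7},
$$

unless we say otherwise.

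**Lemma 3.** *Suppose the bounds of Lemma 2 hold and $N$ is large. As long as the patterns presented, in any order, belong to a set of at most $K$ regular patterns, $x(t)$ stays in $\mathcal B$. The successive excess demands $A_1,A_2,\dots$ at any one pattern $\mu$ then satisfy*

$$
A_1=(1+\theta_0)A_\mu^0,\qquad
A_{n+1}=(1+\theta_n)\times\begin{cases}(1+c)A_n,&|A_n|<\eta,\\ (1-c)A_n,&|A_n|\ge\eta,\end{cases}
\tag{4}
$$

*with $|\theta_n|\le\bar\theta:=C\varepsilon N^{1/7}\to0$.*

*Proof.* We use induction on time. Suppose $x$ has stayed in $\mathcal B$ so far. At the first visit to $\mu$ we have $x_\mu=0$. Between consecutive visits $x_\mu$ changes by exactly $G(A_n)$. Therefore (3) gives

$$
|A_1-A^0_\mu|\le\varepsilon,\qquad |A_{n+1}-A_n-cG(A_n)|\le2\varepsilon .
\tag{5}
$$

Put $\lambda=|1-c|\in(0,1)$. We claim that $\tfrac12\lambda N^{-1/7}\le|A_n|\le C\sqrt{\ln N}$. This holds for $n=1$. Since $\varepsilon=o(N^{-1/7})$, it passes from $n$ to $n+1$ in each of the two cases:

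- If $|A_n|<\eta$, then $|A_n|\le|A_{n+1}|\le(1+c)\eta+2\varepsilon$.
- If $|A_n|\ge\eta$, then $\lambda\eta-2\varepsilon\le|A_{n+1}|\le|A_n|$.

The lower bound in the claim turns (5) into (4). By (3), at each visit $|x_\mu|\le(|A_n|+|A_\mu^0|+\varepsilon)/c$. After the update, $|x_\mu|\le C\sqrt{\ln N}\le\ln N$, so $x$ remains in $\mathcal B$. ∎

On a logarithmic scale, (4) is a perturbed rotation of a circle. Define

$$
\beta_+=\ln(1+c),\qquad\beta_-=-\ln|1-c|,\qquad\Lambda=\beta_++\beta_-,\qquad\gamma=\frac{2c}{\Lambda}.
$$

For $c<1$ we have $\gamma=c/\operatorname{artanh}c$. We assume from now on that $\beta_+/\beta_-$ is irrational. This excludes only countably many values of $c$, and it is needed only for exact averages.

**Lemma 4.** *For infinite sequences obeying (4), the long-run distribution of $\ln(|A_n|/\eta)$ tends to the uniform law on $[-\beta_-,\beta_+]$ as $\bar\theta\to0$, uniformly over the sequences. Moreover $\langle A^2\rangle/\eta^2\to\gamma$, and:*

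- *if $c<1$, the sign never changes and $|\langle A\rangle|/\eta\to\gamma$;*
- *if $c>1$, the frequency of each sign tends to $1/2$ and $\langle A\rangle/\eta\to0$.*

*Proof.* Let $z_n=\ln(|A_n|/\eta)$. Its increment is $\beta_++e_n$ if $z_n<0$ and $-\beta_-+e_n$ otherwise, with $|e_n|\le2\bar\theta$. Thus $z_n$ enters the interval $[-\beta_--2\bar\theta,\ \beta_++2\bar\theta]$ and never leaves it.

For $c<1$, put $\zeta_n=z_n$ modulo $\Lambda'=\Lambda$. For $c>1$, the sign changes exactly after the visits with $z_n\ge0$, and we put $\zeta_n=z_n+\Lambda\mathbf 1\{A_n<0\}$ modulo $\Lambda'=2\Lambda$. In both cases

$$\zeta_{n+1}=\zeta_n+\beta_++e_n \pmod{\Lambda'}.$$

For an integer $j\ne0$, let $F$ be any limit point of the time averages of $e^{2\pi{\rm i}j\zeta_n/\Lambda'}$. Shifting the average by one step gives

$$
|F|\,\big|1-e^{2\pi{\rm i}j\beta_+/\Lambda'}\big|\le4\pi|j|\bar\theta/\Lambda' .
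$$

The second factor is nonzero by irrationality. Hence every nonconstant Fourier coefficient tends to zero, and the law of $\zeta_n$ tends to the uniform one. Apart from the endpoints of $[-\beta_-,\beta_+]$, the value of $\zeta$ determines $z$ and, for $c>1$, the sign. Integrating $e^{2z}$ and $\pm e^z$ gives the averages. ∎

## 3. Case of random information

With random information the agents choose their strategies before they know the pattern. One configuration of choices must serve all $P$ patterns, and this puts a floor under the volatility. In the next theorem $\sigma^2$ denotes the lower limit of the time averages.

**Theorem 5.** *Let the information be random and let $P/N\to\alpha\in(0,\infty)$.*

*(a) For any initial scores, any $h$ and any payoff function, w.h.p. $\sigma^2\ge v_\alpha-o(1)$. Here $v_\alpha\in(0,1)$ solves $v-1-\ln v=(2\ln2)/\alpha$.*

*(b) For flat scores, $h=0$, $\alpha<1/18$ and every $\eta$, w.h.p.*
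$$\sigma^2\ge\frac1\alpha\Big(\frac12-3\sqrt{\alpha/2}\Big)^2-o(1).$$

*Proof.* Given the past and the current choices, $A(t)^2$ has mean $P^{-1}\sum_\mu A_\mu^2$. By the strong law for bounded martingale differences, it suffices to bound this quantity from below.

(a) This is the usual annealed estimate. For fixed choices $(g_i)$, the $A_\mu$ are i.i.d. and asymptotically normal with mean $h$ and variance 1. Take $0<v<v_\alpha$ and $b=(1/v-1)/2$. Then $\mathbb Ee^{-bA_\mu^2}\le\sqrt v+o(1)$, and Markov's inequality gives

$$
\Pr\Big\{\sum_\mu A_\mu^2\le vP\Big\}\le\exp\Big[-\frac P2\big(v-1-\ln v-o(1)\big)\Big].
$$

The sum of this bound over the $2^N$ configurations tends to zero.

(b) However ties are broken, (2) gives

$$
\sum_\mu x_\mu A_\mu(x)=\frac1{\sqrt N}\sum_i\big(\omega_i\cdot x+|\xi_i\cdot x|\big).
\tag{6}
$$

Let $Z=\min_{\|x\|=1}N^{-1}\sum_i|\xi_i\cdot x|$. The sharp Khintchine inequality [12] states that $\mathbb E|\sum_j\pm b_j|\ge\|b\|/\sqrt2$ for independent fair signs. It gives $\mathbb E|\xi_i\cdot x|\ge1/2$ for unit $x$. Symmetrization and the contraction principle [13] then yield

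$$
\mathbb EZ\ge\frac12-\frac2N\,\mathbb E\Big\|\sum_i\xi_i\Big\|\ge\frac12-2\sqrt{\frac P{2N}} .
$$

Replacing $\xi_i$ by an independent copy $\xi_i'$ raises $Z$ by at most $|\xi_i'\cdot x^*|/N$, where $x^*$ is the original minimizer. The Efron–Stein inequality [13] therefore gives $\operatorname{Var}Z\le1/(2N)$. Also $N^{-1}\|\sum_i\omega_i\|\to\sqrt{\alpha/2}$.

Consequently, w.h.p., (6) is at least $\kappa\sqrt N\|x\|$ for all $x$, with $\kappa=\frac12-3\sqrt{\alpha/2}-o(1)$. By Cauchy–Schwarz, $\sum_\mu A_\mu^2\ge\kappa^2N$ whenever $x\ne0$. Finally, $x(t+1)=0$ requires $x(t)$ to be supported exactly on $\mu(t)$. This has conditional probability at most $1/P$, so such times are negligible. ∎

Part (b) applies to the exact setting simulated in [7]. At small $\alpha$, no choice of $\eta$ removes a volatility of order $1/\alpha$ under random information. Under real histories the same lattice contains the states of Proposition 1, whose volatility is of order $\eta^2$.

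For short memory and dispersed scores, Section 2 solves the game.

**Theorem 6.** *With random information, dispersed scores and $P\le K$, we have $\sigma^2/\eta^2\to\gamma$. Moreover $H/\eta^2\to\gamma^2$ if $c<1$, and $H/\eta^2\to0$ if $c>1$.*

*Proof.* All patterns are regular w.h.p., since $KN^{-1/7}\to0$. Each has frequency $1/P$. Apply Lemmas 3 and 4 to each pattern. ∎

## 4. Case of real histories

With real histories the market may visit only a small part of the pattern space. Lemma 3 needs only the visited set to be small, so it can apply even when $P$ is proportional to $N$.

Define the *reference orbit* by $\mu^0(0)=\mu(0)$ and

$$
\mu^0(t+1)=2\mu^0(t)+\mathbf 1\{A^0_{\mu^0(t)}>0\}\pmod P .
\tag{7}
$$

This is the history that would occur if nobody switched strategy. It is eventually periodic. We say that the game *locks* if $\mu(t)=\mu^0(t)$ for all $t\ge0$. Recall the exponent $s=s(h)$ from (1), and note that $s(0)=1/2$.

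**Theorem 7.** *Let the scores be dispersed with $c<1$, and let $\eta\ge N^{-1/7}$. Suppose that $P\to\infty$ and $P^{s}\le N^{1/7-2\delta}$. Let $\mu(0)$ be independent of the strategies and scores.*

*(a) W.h.p. the game locks, and the history is periodic after at most $P^{s+o(1)}$ steps. Moreover*
$$
\frac{\sigma^2}{\eta^2}\to\frac c{\operatorname{artanh}c},\qquad
\frac H{\eta^2}\to\Big(\frac c{\operatorname{artanh}c}\Big)^2 .
$$
*The fraction of agents who ever switch strategy tends to zero.*

*(b) If $\mu(0)$ is uniform, the period is $P^{s+o(1)}$ and $S\to s$.*

*(c) If instead $1<c<2$, or if $\eta\le\eta^*$, then w.h.p. the game does not lock.*

*Proof.* We first bound the length of the reference orbit. Let $\tau$ be the time of its first repetition. Before $\tau$, every step consults a new variable $A^0_\mu$. The appended bits are therefore i.i.d., equal to 1 with a probability $q_N\ge1/2$ that tends to $q$. Extend them to an infinite i.i.d. sequence. Then $\tau$ is the first time at which the window of the last $m$ bits repeats. The scale of such repetitions is classical [14], and we prove the bounds that we need.

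Put

$$
r=q_N^2+(1-q_N)^2,\qquad J=\lceil m\,r^{-m/2}\rceil,\qquad T=Jm .
$$

Then $T=P^{s+o(1)}\le K$ for large $N$. The windows at times $m,2m,\dots,Jm$ are i.i.d., with a law $\pi$ satisfying $\sum\pi^2=r^m$. Let $Y$ count the equal pairs among them. Then $\mathbb EY=\binom J2r^m\sim m^2/2$, and

$$
\operatorname{Var}Y\le\mathbb EY+J^3\sum\pi^3\le\mathbb EY+J^3r^{3m/2}=O(m^3).
$$

By Chebyshev's inequality, $Y>0$ and hence $\tau\le T$ w.h.p. Each newly met history is irregular with conditional probability at most $CN^{-1/7}$. So w.h.p. the orbit consists of at most $K$ histories, all regular.

(a) Intersect this event with that of Lemma 2. Suppose the game has followed the reference orbit up to time $t$. Then Lemma 3 applies. Both multipliers in (4) are positive, so $A(t)$ has the sign of $A^0_{\mu(t)}$, and the game follows the orbit for one more step. By induction it does so forever.

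Every history on the cycle is visited once per period, so Lemma 4 gives $\sigma^2$ and $H$. Since $x(t)\in\mathcal B$ at all times, agent $i$ can switch only if $|u_i|\le K\ln N/\sqrt N$. The expected fraction of such agents tends to zero.

(b) Let $k$ be the period, so that $S=\log_Pk$. We know that $k\le T$ w.h.p. Put $k_0=r^{-m/2}/m^3$ and consider two times $t'<t\le T$.

If $t'\ge m$ and $t-t'\ge m$, the two windows agree with probability $r^m$. At most $Tk_0$ of these pairs have $t-t'\le k_0$.

There are at most $2mT$ other pairs. For each of them, expose the bits in order, including the uniform bits of $\mu(0)$. Each of the $m$ required equalities has conditional probability at most $q_N$. Therefore

$$
\Pr\{\tau\le T,\ k\le k_0\}\le Tk_0r^m+2mTq_N^m=O(1/m)+O\big(m^3(q_N/\sqrt r)^m\big).
$$

This tends to zero, because $q_N/\sqrt r$ has a limit below 1. Hence $k=P^{s+o(1)}$.

(c) Suppose the game locks. If $1<c<2$, Lemmas 3 and 4 show that both signs occur at every history of the cycle, a contradiction.

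If $\eta\le\eta^*$, then $G(A)=-A$. Take a history of the orbit with $A^0_\mu>0$; the other sign is symmetric. Its coordinate $x_\mu$ decreases from zero. At each visit, (3) gives

$$0<A(t)\le A_\mu^0+cx_\mu+\varepsilon .$$

Thus $|x_\mu|$ and $A(t)$ are both $O(\sqrt{\ln N})$, and by induction $x$ stays in $\mathcal B$. On the cycle, however, $|x_\mu|$ grows by at least $1/\sqrt N$ per period. This is again a contradiction. ∎

The exponent $s(h)$ decreases with $h$. At $h=1.3$ we have $q^2+(1-q)^2>0.825>2^{-2/7}$, so $s<1/7$. Combining Theorems 5(a) and 7 gives the following separation in the usual thermodynamic limit.

**Corollary 8.** *Let $h\ge1.3$, let $P/N\to\alpha\in(0,\infty)$, and let the scores be dispersed with $c<1$. For every fixed $\eta>0$, w.h.p.*

$$
\frac{\sigma^2_{\rm real}}{\sigma^2_{\rm random}}\le\frac{\eta^2}{v_\alpha}\,\frac c{\operatorname{artanh}c}+o(1).
$$

For example, $v_1>0.1$. At $\alpha=1$ and $\eta=0.1$, real histories thus give a volatility below $0.01$, whereas no payoff function brings it below $0.1$ with random information. The price is a loss of informational efficiency, since $H/\sigma^2\to c/\operatorname{artanh}c>0$ and $S<1/7$. This makes quantitative the trade-off described in [7].

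Without external demand, the same stationary states occur at every $\alpha$ for suitable initial histories.

**Theorem 9.** *Let $h=0$, let the scores be dispersed with $c<1$, and let $P\to\infty$, with $P=\alpha N$ allowed. There is a family of disjoint cycles of length at most $m/2$, whose number tends to infinity in probability, such that the game locks when started on any of them. On each one, $\sigma^2/\eta^2\to\gamma$, $H/\eta^2\to\gamma^2$ and $S\to0$. From $\mu(0)=+$, the game stays forever in a rising trend with probability tending to $1/2$.*

*Proof.* A primitive binary word of length $k\le m/2$, taken up to rotation, defines a cycle of $k$ histories. There are between $2^{k-1}/k$ and $2^k/k$ such words. By the Fine–Wilf theorem [15], a string with periods $k$ and $k'$ and length at least $k+k'$ has period $\gcd(k,k')$. The cycles are therefore pairwise disjoint.

It follows that they are cycles of (7) independently, each with probability $2^{-k}$. The expected number of successes is at least $\sum_{k\le m/2}1/(2k)\to\infty$. By independence, the number itself tends to infinity in probability.

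For $h=0$, the modulus of $A^0_\mu$ is independent of its sign. The expected number of irregular histories on the successful cycles is thus $O(mN^{-1/7})\to0$. The induction in Theorem 7(a) now applies to all of them, and $S\le\log_Pm\to0$. The last statement is the case $k=1$. ∎

Above $c=1$, the contrarian correction overshoots zero, and each trend destroys itself.

**Theorem 10.** *Let the scores be dispersed with $1<c<2$, and let $P\le K$. With real histories and any $\mu(0)$,*

$$
\frac{\sigma^2}{\eta^2}\to\frac{2c}{\ln\frac{c+1}{c-1}},\qquad\frac H{\eta^2}\to0,\qquad S\to1 .
$$

*W.h.p. rising trends start and end infinitely often, and their mean duration tends to*

$$
1-\frac{\ln(c-1)}{\ln(c+1)} .
\tag{8}
$$

*Proof.* All histories are regular w.h.p., so Lemma 3 applies at all times. The dynamics is deterministic on a finite set and hence eventually periodic. By Lemma 4, both signs occur at every recurrent history, so both of its successors are recurrent. Every history can be reached from every other in $m$ steps, so all are recurrent. Lemma 4 then gives $\sigma^2$ and $H$.

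Each history passes a fraction $\frac12+o(1)$ of its visits to each successor, uniformly in the history. Iterate the balance equation for $\rho$ a total of $m$ times. Exactly one path of length $m$ joins any two histories, so $\rho(\mu)\le(\frac12+o(1))^m$ for every $\mu$. Hence $S\to1$.

Rising trends are the runs of positive values among the visits to $+$. Positive values make up a fraction $\frac12+o(1)$ of those visits. A sign change follows a fraction $\beta_+/\Lambda+o(1)$ of them, and half of these changes end a positive run. The mean duration therefore tends to $\Lambda/\beta_+$, which is (8). ∎

Within a trend the excess demand grows by a factor close to $1+c$ per step. Once it exceeds $\eta$, it reverses. The duration (8) diverges logarithmically as $c\downarrow1$. For $h=0$ and $1\ll P\le K$, the entropy jumps from $1/2$ to $1$ as $c$ crosses 1.

## 5. Conclusion

Herding keeps the excess demand at each pattern away from zero, while the contrarian response keeps it bounded. For $c<1$ the sign at each pattern is then permanent, so a real history can close on itself and use only a small set of patterns. Random information forces the agents to serve all patterns. This difference yields the exact stationary state (1) and an unbounded volatility ratio at fixed $\alpha$.

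Two cases of the original problem remain open. First, for flat scores we have identified the absorbing trends, their threshold $\eta^*$ and their volatility. We have not shown that the dynamics finds them, nor derived the alternation between trends and high-volatility phases reported in [7].

Second, at fixed $\alpha$ with $h=0$, locking is proved only from the initial histories of Theorem 9. For a typical initial history we conjecture that the game leaves its first cycle and later settles on a shorter one, with $S\to1/5$. The reason is heuristic. One turn around a cycle of length $k$ typically perturbs each excess demand by about $(k/N)^{1/4}$, while the smallest initial excess demand on the cycle is about $1/k$. The two are comparable when $k\approx N^{1/5}$. Our exponent $1/7$ comes from using the worst-case error (3) in place of this typical one.

## References

[1] D. Challet and Y.-C. Zhang, Physica A **246**, 407 (1997).

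[2] D. Challet, M. Marsili and R. Zecchina, Phys. Rev. Lett. **84**, 1824 (2000).

[3] A. C. C. Coolen, *The Mathematical Theory of Minority Games* (Oxford University Press, 2005).

[4] D. Challet and M. Marsili, *Relevance of memory in Minority Games*, arXiv:cond-mat/0004196.

[5] A. C. C. Coolen, *Generating functional analysis of Minority Games with real market histories*, arXiv:cond-mat/0410335.

[6] A. De Martino, I. Giardina, M. Marsili and A. Tedeschi, Phys. Rev. E **70**, 025104(R) (2004).

[7] A. Tedeschi, A. De Martino and I. Giardina, *Coordination, intermittency and trends in generalized Minority Games*, arXiv:cond-mat/0503762.

[8] P. Papadopoulos and A. C. C. Coolen, *Theory of agent-based market models with controlled levels of greed and anxiety*, arXiv:0908.0809.

[9] K. Y. M. Wong, S. W. Lim and Z. Gao, *Effects of diversity on multi-agent systems: Minority Games*, arXiv:cond-mat/0501333.

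[10] H. M. Yang, Y. S. Ting and K. Y. M. Wong, *Cascades of dynamical transitions in an adaptive population*, arXiv:physics/0609230; *Effects of payoff functions and preference distributions in an adaptive population*, arXiv:0706.3122.

[11] D. Challet, M. Marsili and G. Ottino, *Shedding light on El Farol*, arXiv:cond-mat/0306445.

[12] S. J. Szarek, Studia Math. **58**, 197 (1976).

[13] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

[14] R. Arratia and M. S. Waterman, Adv. Math. **55**, 13 (1985).

[15] N. J. Fine and H. S. Wilf, Proc. Amer. Math. Soc. **16**, 109 (1965).
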